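# A Short Proof of the Density Gap for a Cooperative System with a Degenerate Bernoulli Weight

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider local minimizers $\mathbf u:D\to\mathbb R^m_+$ of
$$\int_D\big(|\nabla\mathbf u|^2+\operatorname{dist}(x,\Sigma)^{2\gamma}\chi_{\{|\mathbf u|>0\}}\big)\,dx,$$
where $\Sigma$ is a $C^{1,\mathrm{Dini}}$ hypersurface. Du, Yang and Yang proved that, at every free boundary point on $\Sigma$, the positive set has a weighted density which is either zero or lies between two constants depending only on $n$ and $\gamma$. We give a short, self-contained proof that uses no blow-up limit, Lipschitz estimate or domain variation. The proof also shows that the value zero never occurs.

## Notation

The integers $n\ge2$, $m\ge1$ and the exponent $\gamma>0$ are fixed.

- $p:=1+\gamma$ and $N:=n+2\gamma=n+2p-2$.
- $\mathbb R^m_+$ is the set of vectors with nonnegative entries, and $\Omega_{\mathbf v}:=\{|\mathbf v|>0\}$.
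- $B_r:=B_r(0)$, $B'_r$ is the corresponding ball of $\mathbb R^{n-1}$, and $x=(x',x_n)$.
- $|E|$ is the Lebesgue measure of $E$, and $(h)_{x,r}$ is the mean of $h$ over $B_r(x)$.
- $\partial_\nu$ is the radial derivative. Integrals over spheres are taken with respect to $\mathcal H^{n-1}$.
- $c,C,C_1,C_2$ are positive constants depending **only on $n$ and $\gamma$**.

## 1. Introduction and Main Results

### 1.1. The variational problem

Let $D\subset\mathbb R^n$ be bounded and open, and let $\Sigma\subset\mathbb R^n$ be a closed embedded $C^{1,\mathrm{Dini}}$ hypersurface (Definition 2.1). Set
$$J(\mathbf u;D):=\int_D\big(|\nabla\mathbf u|^2+Q^2\chi_{\Omega_{\mathbf u}}\big)\,dx,\qquad Q:=\mathsf d^\gamma,\qquad \mathsf d:=\operatorname{dist}(\cdot,\Sigma).$$
Given $\mathbf g\in W^{1,2}(D;\mathbb R^m_+)$, let $\mathbb A$ consist of the maps $\mathbf u\in W^{1,2}(D;\mathbb R^m_+)$ with $\mathbf u-\mathbf g\in W^{1,2}_0(D;\mathbb R^m)$.

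For weights bounded away from zero, the theory is due to Alt and Caffarelli [AC81] when $m=1$, and to Caffarelli, Shahgholian and Yeressian [CSY18] for systems. Vanishing weights arise at stagnation points of water waves [VW11].

McCurdy [McC24, Lemma 1.2] proved that the weighted density exists and has a gap when $m=1$ and $\Sigma$ is $C^{1,\alpha}$. Du, Yang and Yang [DYY26, Theorem I] proved this in the present setting. Both statements allow points of density zero. Such points were excluded by McCurdy and Naples [MN22] for $m=1$ and flat $\Sigma$. Du, Pu and Yang [DPY26] have recently excluded them for gravity waves of extreme form, using a differential inequality for a weighted volume.

### 1.2. Main results

**Definition 1.1.** Let $\varepsilon_0>0$. A map $\mathbf u\in\mathbb A$ is an *$\varepsilon_0$-local minimizer* if $J(\mathbf u;D)\le J(\mathbf v;D)$ whenever $\mathbf v\in\mathbb A$ and
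$$\|\nabla(\mathbf u-\mathbf v)\|^2_{L^2(D)}+\|\chi_{\Omega_{\mathbf u}}-\chi_{\Omega_{\mathbf v}}\|_{L^1(D)}<\varepsilon_0. \tag{1.1}$$

Such a map has a continuous representative (Lemma 3.1), which we always use. Its *contact set* is $\Gamma_\Sigma(\mathbf u):=\partial\Omega_{\mathbf u}\cap\Sigma\cap D$. The *weighted density* at a contact point $x_0$ is
$$\Theta_\Sigma(\mathbf u;x_0,r):=r^{-N}\int_{B_r(x_0)}Q^2\chi_{\Omega_{\mathbf u}}\,dx .$$

**Theorem I (Density at contact points).** *There are constants $0<\theta_1\le\theta_2<\infty$, depending only on $n$ and $\gamma$, with the following property. If $\mathbf u$ is an $\varepsilon_0$-local minimizer and $x_0\in\Gamma_\Sigma(\mathbf u)$, then the limit $\Theta_\Sigma(\mathbf u;x_0,0^+)$ exists and*
$$\theta_1\le\Theta_\Sigma(\mathbf u;x_0,0^+)\le\theta_2 .$$

This contains [DYY26, Theorem I], which places the limit in $\{0\}\cup[\theta_1,\theta_2]$. That theorem accordingly splits $\Gamma_\Sigma(\mathbf u)$ into the set $\Gamma_{\Sigma,\rm ND}(\mathbf u)$ where the limit is positive and the set $\Gamma_{\Sigma,\rm D}(\mathbf u)$ where it vanishes. We obtain in addition that $\Gamma_{\Sigma,\rm D}(\mathbf u)=\varnothing$.

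The next statement is a by-product and is not used in the proof of Theorem I.

**Corollary 1.2 (Blow-up limits).** *Let $x_0\in\Gamma_\Sigma(\mathbf u)$ and $r_k\to0^+$. A subsequence of $r_k^{-p}\mathbf u(x_0+r_k\,\cdot)$ converges, locally uniformly and weakly in $W^{1,2}_{\rm loc}(\mathbb R^n;\mathbb R^m)$, to a nonzero $p$-homogeneous map.*

**Remark 1.3.** We do not reprove the further classification and measure results of [DYY26]. By Theorem I, those stated there for $\Gamma_{\Sigma,\rm ND}(\mathbf u)$, such as $(n-2)$-rectifiability, concern the whole contact set.

### 1.3. Remarks on the proof

The proof in [DYY26] first obtains growth and Lipschitz bounds from harmonic replacement and capacity estimates. It derives a Weiss formula by domain variations. It then proves strong convergence of blow-up sequences and of their positive sets, together with minimality and homogeneity of the limits. The gap finally comes from an eigenvalue problem on the sphere.

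We work only with $\mathbf u$ and five explicit competitors. Two observations replace the blow-up analysis.

1. *The lower bound holds at each small scale.* Where $\mathbf u$ is small, minimality makes its positive set small. Where the positive set is small, the mean value inequality makes $\mathbf u$ smaller still. The vanishing of $Q$ costs only an exponent in this loop, which remains superlinear.
2. *The Weiss energy controls the density directly.* The square of their difference is bounded by the dissipation term of the Weiss formula. A one-variable argument then gives them the same limit.

The individual devices are known.

- The competitors in Lemma 3.1 are classical; see [AC81], [BHP05] and [Vel23, Chapter 3].
- The cut-off in Lemma 3.2 comes from the IMS localization formula for Schrödinger operators.
- The iteration is De Giorgi's. Iterative proofs of non-degeneracy for constant or positive weights appear in [DT15] and [KW22].
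- Comparison with the homogeneous extension is due to Weiss [Wei99]. For its use with a frozen weight, see [DET19].
- The last step is a standard Tauberian argument.

Apart from basic facts on Sobolev functions, everything we use is proved below.

### 1.4. Plan of the paper

Section 2 contains two preliminary lemmas. Section 3 proves the lower bound for the density. Section 4 proves that the limit exists and concludes the proofs.

## 2. Preliminaries

**Definition 2.1.** The hypersurface $\Sigma$ is of class $C^{1,\mathrm{Dini}}$ if each of its points is the origin of orthonormal coordinates in which, for some $\rho>0$,
$$\Sigma\cap\big(B'_\rho\times(-\rho,\rho)\big)=\{(y,f(y)):y\in B'_\rho\}.$$
Here $f\in C^1(B_\rho')$, $f(0)=0$, $\nabla f(0)=0$ and $|\nabla f(y)-\nabla f(z)|\le\omega(|y-z|)$, where $\omega$ is nondecreasing and $\int_0\omega(t)\,\frac{dt}t<\infty$. In particular $\omega(0^+)=0$.

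**Lemma 2.2 (The weight).** *In these coordinates, let $2r<\rho$ and $\omega(2r)\le1$. Then*
$$r^{-N}\int_EQ^2\,dx\ge c\,\big(r^{-n}|E|\big)^{1+2\gamma}\quad\text{for every measurable }E\subset B_r, \tag{2.1}$$
$$r^{-N}\int_{B_r}\big|Q^2-|x_n|^{2\gamma}\big|\,dx\le C\,\omega(2r). \tag{2.2}$$

*Proof.* On $B'_{2r}$ we have $|\nabla f|\le1$ and $|f|\le2r\omega(2r)$. Let $x\in B_r$, and let $\xi\in\Sigma$ be a nearest point to $x$. Then $|\xi|\le2|x|<2r$, so $\xi_n=f(\xi')$. Hence
$$|x_n-f(x')|\le|x_n-\xi_n|+|f(\xi')-f(x')|\le2\,\mathsf d(x).$$
By Fubini's theorem, $|B_r\cap\{\mathsf d<t\}|\le C_1tr^{n-1}$ for all $t>0$. Taking $t=|E|/(2C_1r^{n-1})$, we find that $\mathsf d\ge t$ on at least half of $E$. Thus $\int_EQ^2\ge t^{2\gamma}|E|/2$, which is (2.1).

Next, $|x_n-f(\xi')|\le\mathsf d(x)\le|x_n-f(x')|$, and so $\big|\mathsf d(x)-|x_n|\big|\le2r\omega(2r)$. For $a\in[0,r]$ and $b\in(0,r]$,
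$$|a^{2\gamma}-b^{2\gamma}|\le C|a-b|\,\big(r^{2\gamma-1}+b^{2\gamma-1}\big).$$
This follows from the mean value theorem if $2\gamma\ge1$, and from $|(a/b)^{2\gamma}-1|\le|a/b-1|$ if $2\gamma<1$. Take $a=\mathsf d(x)$ and $b=|x_n|$, and integrate over $B_r$. Since $\int_{B_r}|x_n|^{2\gamma-1}dx=Cr^{N-1}$, we obtain (2.2). ∎

From now on, $\mathbf u$ is an $\varepsilon_0$-local minimizer. We include the short proof of the following standard reduction, which also appears in [DYY26].

**Lemma 2.3 (Minimality in small balls).** *There is $\bar r>0$ such that, for every ball $B\subset\subset D$ of radius at most $\bar r$,*
$$J(\mathbf u;B)\le J(\mathbf v;B)\quad\text{whenever }\mathbf v\in W^{1,2}(B;\mathbb R^m_+),\ \ \mathbf v-\mathbf u\in W^{1,2}_0(B;\mathbb R^m).$$

*Proof.* By absolute continuity of the integral, choose $\bar r$ so that $4J(\mathbf u;B)+|B|<\varepsilon_0$ for all such balls. Suppose that $J(\mathbf v;B)<J(\mathbf u;B)$, and extend $\mathbf v$ by $\mathbf u$ outside $B$. The left side of (1.1) is then at most $2J(\mathbf u;B)+2J(\mathbf v;B)+|B|<\varepsilon_0$. This contradicts local minimality. ∎

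## 3. Growth and non-degeneracy near contact points

Continuity, the mean value inequality and the growth bound all follow from one estimate.

**Lemma 3.1 (Means over balls).** *The map $\mathbf u$ has a continuous representative. If $\mathbf e\in\mathbb R^m_+$ is a unit vector, $B_r(x)\subset\subset D$ and $r\le\bar r$, then*
$$\mathbf e\cdot\mathbf u(x)\le(\mathbf e\cdot\mathbf u)_{x,r}\le\mathbf e\cdot\mathbf u(x)+r\sup_{B_r(x)}Q. \tag{3.1}$$

*Proof.* Put $B:=B_r(x)$, $q:=\sup_BQ>0$ and $\phi(y):=\frac12(r^2-|y-x|^2)$. Writing the mean as an integral over $B_1$ and differentiating gives
$$\frac d{dr}(\mathbf e\cdot\mathbf u)_{x,r}=\frac I{r|B|},\qquad I:=\int_B(y-x)\cdot\nabla(\mathbf e\cdot\mathbf u)\,dy=-\int_B\nabla\phi\cdot\nabla(\mathbf e\cdot\mathbf u)\,dy .$$
For $\tau>0$, comparison with $\mathbf u+\tau\phi\,\mathbf e$ yields
$$2\tau I\le\tau^2r^2|B|+q^2|B|.$$
The choice $\tau=q/r$ gives $I\le rq|B|$.

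Now compare with the componentwise positive part of $\mathbf u-\tau\phi\,\mathbf e$. Its positive set lies in $\Omega_{\mathbf u}$, and taking positive parts does not increase the Dirichlet integral. Hence $0\le2\tau I+\tau^2r^2|B|$, and letting $\tau\to0$ gives $I\ge0$. Thus
$$0\le\frac d{dr}(\mathbf e\cdot\mathbf u)_{x,r}\le\sup_{B_r(x)}Q .$$
Consequently the continuous functions $x\mapsto(u_i)_{x,r}$ converge locally uniformly as $r\to0$. By Lebesgue's theorem their limit is a representative of $u_i$. Integrating in the radius gives (3.1). ∎

For the rest of the paper, fix a contact point and use the coordinates of Definition 2.1 centered there. Then $\mathbf u(0)=0$, the map $\mathbf u$ does not vanish identically in any ball $B_r$, and $Q(x)\le|x|^\gamma$. Write $\Omega:=\Omega_{\mathbf u}$ and $\Theta(r):=\Theta_\Sigma(\mathbf u;0,r)$. Fix $r_0>0$ with
$$2r_0<\min\{\bar r,\rho,\operatorname{dist}(0,\partial D)\},\qquad\omega(2r_0)\le1 .$$

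If $\mathbf u(x)\ne0$, we may take $\mathbf e=\mathbf u(x)/|\mathbf u(x)|$ in (3.1). For every ball $B_r(x)$ allowed there, this gives
$$|\mathbf u(x)|\le(|\mathbf u|)_{x,r}. \tag{3.2}$$
If $x\in B_r$ and $r\le r_0$, the same choice of $\mathbf e$ gives
$$|\mathbf u(x)|\le(\mathbf e\cdot\mathbf u)_{x,r}\le2^n(\mathbf e\cdot\mathbf u)_{0,2r}\le2^n(2r)^p,$$
where the last step is (3.1) at the origin. Therefore
$$\sup_{\overline{B_r}}|\mathbf u|\le Cr^p\qquad\text{for }0<r\le r_0. \tag{3.3}$$

The next lemma is a Caccioppoli inequality that also controls the volume term.

**Lemma 3.2 (Cut-off inequality).** *For $0<s<t\le r_0$,*
$$J(\mathbf u;B_s)\le\frac{\pi^2}{4(t-s)^2}\int_{B_t}|\mathbf u|^2\,dx .$$

*Proof.* Let $\psi$ vanish on $B_s$, equal $\pi/2$ on $\partial B_t$, and be affine in $|x|$ in between. Set $\mathbf v:=\mathbf u\sin\psi$. By the Cauchy–Schwarz inequality,
$$|\nabla\mathbf v|^2=\sum_{j=1}^n\big|\sin\psi\,\partial_j\mathbf u+\cos\psi\,\partial_j\psi\,\mathbf u\big|^2\le|\nabla\mathbf u|^2+|\nabla\psi|^2|\mathbf u|^2 .$$
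Moreover $\mathbf v=0$ in $B_s$ and $\Omega_{\mathbf v}\subset\Omega$. Hence
$$J(\mathbf u;B_t)\le J(\mathbf v;B_t)\le J(\mathbf u;B_t\setminus B_s)+\int_{B_t}|\nabla\psi|^2|\mathbf u|^2\,dx .$$
Subtract $J(\mathbf u;B_t\setminus B_s)$ from both sides. ∎

**Proposition 3.3 (Non-degeneracy at every contact point).** *There is $\theta_1=\theta_1(n,\gamma)>0$ such that, for all $0<r\le r_0$,*
$$\sup_{B_r}|\mathbf u|\ge c\,r^p\qquad\text{and}\qquad\Theta(r)\ge\theta_1 .$$

*Proof.* Fix $r$. For $0<s\le1$ set
$$M(s):=r^{-p}\sup_{B_{sr}}|\mathbf u|,\qquad V(s):=r^{-n}|\Omega\cap B_{sr}| .$$
Let $0<s<t\le1$. Applying (3.2) in the balls $B_{(t-s)r}(x)$ with $x\in B_{sr}$ gives
$$M(s)\le C(t-s)^{-n}\,V(t)\,M(t). \tag{3.4}$$
Estimate (2.1) with $E=\Omega\cap B_{sr}$, followed by Lemma 3.2, gives
$$c\,V(s)^{1+2\gamma}\le r^{-N}J(\mathbf u;B_{sr})\le C(t-s)^{-2}M(t)^2. \tag{3.5}$$
Use (3.4) for the pair $(s,\frac{s+t}2)$ and (3.5) for the pair $(\frac{s+t}2,t)$. With $\alpha:=2/(1+2\gamma)$ and $\beta:=n+\alpha$, the result is
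$$M(s)\le C(t-s)^{-\beta}M(t)^{1+\alpha}.$$
Thus the numbers $M_k:=M(\frac14+2^{-k-2})$, $k\ge0$, satisfy $M_{k+1}\le C_2\,2^{\beta k}M_k^{1+\alpha}$.

Define $\delta=\delta(n,\gamma)>0$ by $C_2\delta^\alpha=2^{-\beta/\alpha}$. If $M_0\le\delta$, then $M_k\le\delta\,2^{-\beta k/\alpha}$ for all $k$ by induction. This forces $\mathbf u\equiv0$ in $B_{r/4}$, which is impossible. Hence $M(\frac12)=M_0>\delta$, proving the first claim.

By (3.4) and (3.3),
$$\delta<M(\tfrac12)\le C\,V(1)M(1)\le C\,V(1).$$
Now (2.1) gives $\Theta(r)\ge c\,V(1)^{1+2\gamma}\ge\theta_1$. ∎

## 4. The weighted density at contact points

### 4.1. A Weiss-type formula with frozen weight

Let $J_0$ and $\Theta_0$ be defined like $J$ and $\Theta$, with $|x_n|^{2\gamma}$ in place of $Q^2$. For $0<r<r_0$ set
$$H(r):=r^{-N-1}\int_{\partial B_r}|\mathbf u|^2,\qquad W(r):=r^{-N}J_0(\mathbf u;B_r)-pH(r),$$
$$S(r):=r^{1-N}\int_{\partial B_r}\Big|\partial_\nu\mathbf u-\frac pr\mathbf u\Big|^2 .$$
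The function $S$ is defined almost everywhere. Since $\mathbf u\in W^{1,2}$, both $H$ and $W$ are locally absolutely continuous. By (3.3), $H\le C$.

**Lemma 4.1.** *For almost every $r\in(0,r_0)$,*
$$rW'(r)\ge S(r)-C\omega(2r), \tag{4.1}$$
$$|W(r)-\Theta_0(r)|^2\le C\,S(r). \tag{4.2}$$

*Proof.* For almost every $r$, the restriction of $\mathbf u$ to $\partial B_r$ is in $W^{1,2}(\partial B_r)$. The homogeneous extension $\mathbf z(x):=(|x|/r)^p\,\mathbf u(rx/|x|)$ is then a competitor in $B_r$. By Lemma 2.3 and (2.2),
$$J_0(\mathbf u;B_r)\le J_0(\mathbf z;B_r)+C\omega(2r)r^N. \tag{4.3}$$
The integrand of $J_0(\mathbf z;\cdot)$ is homogeneous of degree $2\gamma$. On $\partial B_r$, the maps $\mathbf z$ and $\mathbf u$ have the same values and tangential derivatives, while $\partial_\nu\mathbf z=p\mathbf u/r$. Therefore
$$\frac d{dr}J_0(\mathbf u;B_r)=\frac NrJ_0(\mathbf z;B_r)+\int_{\partial B_r}\Big(|\partial_\nu\mathbf u|^2-\frac{p^2}{r^2}|\mathbf u|^2\Big).$$
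Differentiating $H(r)=\int_{\partial B_1}|r^{-p}\mathbf u(r\,\cdot)|^2$ gives
$$H'(r)=2r^{-N-1}\int_{\partial B_r}\mathbf u\cdot\Big(\partial_\nu\mathbf u-\frac pr\mathbf u\Big).$$
Combining the two identities and completing the square, we obtain
$$rW'(r)=Nr^{-N}\big(J_0(\mathbf z;B_r)-J_0(\mathbf u;B_r)\big)+S(r).$$
Together with (4.3), this proves (4.1).

Next let $0<\eta<r$ and $\zeta:=\min\{1,(r-|x|)/\eta\}$ in $B_r$. For $|\tau|<1$, the competitor $(1+\tau\zeta)\mathbf u$ has the same positive set as $\mathbf u$. Its Dirichlet integral is therefore stationary at $\tau=0$, that is,
$$\int_{B_r}\zeta|\nabla\mathbf u|^2\,dx=\frac1\eta\int_{B_r\setminus B_{r-\eta}}\mathbf u\cdot\partial_\nu\mathbf u\,dx .$$
Letting $\eta\to0$ gives $\int_{B_r}|\nabla\mathbf u|^2=\int_{\partial B_r}\mathbf u\cdot\partial_\nu\mathbf u$ for almost every $r$. Hence
$$W(r)-\Theta_0(r)=r^{-N}\int_{\partial B_r}\mathbf u\cdot\Big(\partial_\nu\mathbf u-\frac pr\mathbf u\Big).$$
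By the Cauchy–Schwarz inequality, $|W-\Theta_0|^2\le HS\le CS$. ∎

### 4.2. Existence of the density

*Proof of Theorem I.* By (4.1) and the Dini condition, the function
$$r\mapsto W(r)+C\int_0^r\omega(2s)\,\frac{ds}s$$
is nondecreasing. It is bounded below, because $W\ge-pH\ge-C$. So $L:=W(0^+)$ exists and is finite. Integrating (4.1) and using (4.2), we get
$$\kappa(r):=\int_0^r|W-\Theta_0|^2\,\frac{ds}s\le C\int_0^rS(s)\,\frac{ds}s\longrightarrow0\qquad\text{as }r\to0^+. \tag{4.4}$$

Fix $\lambda>1$. Each of the intervals $(r/\lambda,r)$ and $(r,\lambda r)$ has measure $\log\lambda$ with respect to $ds/s$. For small $r$ they therefore contain points $r_-$ and $r_+$, respectively, with
$$|W(r_\pm)-\Theta_0(r_\pm)|^2\le\frac{\kappa(\lambda r)}{\log\lambda}.$$
It follows that $\Theta_0(r_\pm)\to L$ as $r\to0^+$. Since $r^N\Theta_0(r)$ is nonnegative and nondecreasing,
$$\lambda^{-N}\Theta_0(r_-)\le\Theta_0(r)\le\lambda^N\Theta_0(r_+).$$
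Letting first $r\to0^+$ and then $\lambda\to1$ shows that $\Theta_0(r)\to L$.

By (2.2), $|\Theta(r)-\Theta_0(r)|\le C\omega(2r)\to0$. Thus $\Theta(0^+)$ exists and equals $L$. Proposition 3.3 gives $L\ge\theta_1$. Finally,
$$\Theta_0(r)\le\int_{B_1}|x_n|^{2\gamma}\,dx=:\theta_2$$
for every $r$, so $L\le\theta_2$. ∎

### 4.3. Blow-up limits

*Proof of Corollary 1.2.* Put $\mathbf u_k:=r_k^{-p}\mathbf u(r_k\,\cdot)$. By (3.3) and Lemma 3.2, on each fixed ball these maps are bounded in $L^\infty\cap W^{1,2}$ for large $k$.

By (3.1), each component of $\mathbf u_k(y)$ differs from its mean over $B_\eta(y)$ by at most $\eta(|y|+\eta)^\gamma$. For fixed $\eta$, these means are locally Lipschitz in $y$, uniformly in $k$. Hence the sequence is locally equicontinuous, and a subsequence converges to some $\mathbf u_0$ in the stated sense. Proposition 3.3 gives $\sup_{B_1}|\mathbf u_0|\ge c$.

For $R>1$, (4.4) yields
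$$\int_{B_R\setminus B_{1/R}}\frac{|y\cdot\nabla\mathbf u_k-p\,\mathbf u_k|^2}{|y|^{N+2}}\,dy=\int_{r_k/R}^{Rr_k}S(s)\,\frac{ds}s\longrightarrow0 .$$
By weak convergence, $y\cdot\nabla\mathbf u_0=p\,\mathbf u_0$ almost everywhere. Thus $\mathbf u_0$ is $p$-homogeneous. ∎
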